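\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\lo}[1]{\mathcal{L}(#1)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Bohr}{Bohr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title{A Short Proof of Raghavan's Bound for 3-Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavan showed that a subset of $\{1,\dots,N\}$ without nontrivial three-term arithmetic progressions has at most $\exp(-c(\log N/\log\log N)^{1/6})N$ elements. We give a short, self-contained proof. It follows the plan of Kelley and Meka, but unbalancing becomes one application of the Cauchy--Schwarz inequality, sifting is performed only once, and a random choice of characters replaces both Chang's lemma and the bootstrapping of almost-periods.
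\end{abstract}

\section{Introduction}

Call a subset $A$ of an abelian group \emph{progression-free} if the only solutions of $x+y=2z$ in $A$ are those with $x=y=z$. The following problem goes back to Erd\H{o}s and Tur\'an \cite{ET}.

\begin{question}
How many elements can a progression-free subset of $\{1,\dots,N\}$ have?
\end{question}

Roth \cite{Roth} showed that the answer is $o(N)$. Behrend \cite{Be} constructed examples of size $\exp(-O(\sqrt{\log N}))N$, and the implied constant has recently been lowered in \cite{EHPS,ER}. The first upper bound of the same shape is due to Kelley and Meka \cite{KM}. Here and below, $c$ denotes a positive absolute constant.

\begin{theorem}[Kelley--Meka]
Every progression-free $A\subseteq\{1,\dots,N\}$ satisfies $|A|\leq\exp(-c(\log N)^{1/12})N$, provided $N\geq3$.
\end{theorem}

Bloom and Sisask simplified the proof \cite{BS1} and then raised the exponent to $1/9$ \cite{BS2}. The strongest bound we know of is due to Raghavan \cite{R}, and the purpose of this paper is to give a simpler proof of it.

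\begin{theorem}[Raghavan]\label{main}
Let $N\geq3$. Every progression-free $A\subseteq\{1,\dots,N\}$ satisfies
\[|A|\leq\exp\bigl(-c(\log N)^{1/6}(\log\log N)^{-1/6}\bigr)N.\]
\end{theorem}

The proof in \cite{R} rests on an iterated sifting procedure, run along a chain of Bohr sets inside each step of the density increment. It also quotes the unbalancing lemma from \cite{BS1}, and an almost-periodicity theorem and a local form of Chang's lemma from \cite{SS}. Our proof has no inner iteration and quotes none of these results. Apart from the orthogonality of characters and the inequalities of Cauchy--Schwarz, Minkowski, Markov and Hoeffding, everything it uses is proved here.

The same argument gives the finite field estimate of \cite{R}, although in that setting the polynomial method \cite{EG} gives far more.

\begin{theorem}\label{ff}
Let $q$ be an odd prime and $n\geq1$. Every progression-free $A\subseteq\mathbb{F}_q^n$ satisfies $|A|\leq\exp(-cn^{1/5})q^n$.
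\end{theorem}

\section{Notation and Strategy of Proof}

\subsection{Definitions and Notation}

We work in a finite abelian group $G$ of odd order $|G|\geq3$, so that $x\mapsto2x$ is an automorphism. The symbols $\E_{u,v\in X}$ and $\P_{u,v\in X}$ refer to independent uniform elements of $X$. All implied constants are absolute. For $\alpha\in(0,1]$ we write $\lo{\alpha}=\log(2/\alpha)$, and we fix
\[\epsilon=10^{-4},\qquad \eta=\frac{1}{2\lceil\log_{1.01}|G|\rceil}.\]

\begin{definition}[Bohr sets]
For a set $\Lambda$ of characters of $G$ and $\rho\geq0$, the Bohr set of \emph{rank} $|\Lambda|$ and \emph{radius} $\rho$ is
\[B=\Bohr(\Lambda,\rho)=\{x\in G:|1-\gamma(x)|\leq\rho\text{ for every }\gamma\in\Lambda\}.\]
We write $B_\delta=\Bohr(\Lambda,\delta\rho)$.
\end{definition}

Bohr sets are symmetric, contain $0$, and satisfy $B_\delta+B_{\delta'}\subseteq B_{\delta+\delta'}$. The two other facts we need about them are proved in Appendix \ref{app}. The next definition describes the quantity that our iteration increases.

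\begin{definition}[Density along a set]
For $\alpha>0$, a set $A\subseteq G$ is \emph{$\alpha$-dense along} a Bohr set $B$ if there is a random element $x$ of $G$, with any distribution, such that
\[\P(x+t\in A)\geq\alpha\qquad\text{for every }t\in B.\]
\end{definition}

This property forces $\alpha\leq1$. It is preserved when $A$ is translated or $B$ is made smaller.

\begin{definition}[Positive definite functions]
A function $g:G\to\mathbb{R}$ is \emph{positive definite} if it is a linear combination of characters with nonnegative coefficients.
\end{definition}

We use Hoeffding's inequality \cite{H} in the following form: the average of $k$ independent $[0,1]$-valued random variables differs from its expectation by more than $\epsilon$ with probability at most $2\exp(-2\epsilon^2k)$.

\subsection{Strategy of Proof}

Let $A$ be progression-free and $\alpha$-dense along a Bohr set, and put $L=\lo{\alpha}$. After localizing to a piece $A'$ of $A$, we study the function $F(t)$ that counts the $a\in A'$ with $a+2t\in A'$. It is normalized so that a random set would give $F(t)\approx1$ for small $t\neq0$. We keep the five steps into which Bloom and Sisask \cite{BS1} and Raghavan \cite{R} divide the Kelley--Meka argument.

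\begin{enumerate}
\item Unbalancing: for some $p=O(L)$, the $p$th moment of $F$ is at least $1.9^p$.
\item Sifting: there is a set $X$ of relative density $\exp(-O(L^2))$ such that $F(u-v)$ is close to a single value $\sigma\geq1.9$ on average over $u,v\in X$.
\item Almost-periodicity: the function $g(t)=\E_{u,v\in X}F(u-v+t)$ is at least $0.999g(0)$ on a set of relative density $\exp(-O(L^4))$.
\item Passage to a Bohr set: $g\geq\frac23g(0)$ on a Bohr set with $O(L^4)$ new characters.
\item Density increment: by the definition of $g$, the set $A$ is $1.05\alpha$-dense along the image of that Bohr set under doubling.
\end{enumerate}

Three changes account for most of the saving.

The first is in step (1). Kelley and Meka combine H\"older's inequality, a decoupling inequality and an argument about odd moments; a version in physical space appears in \cite{KLM}, and Leng and Mili\'cevi\'c \cite{LM} replace the last ingredient by an inverse theorem. We observe that the reflection $f\mapsto2-f$ preserves inner products between functions of mean $1$. Once this reflection is inserted, the Cauchy--Schwarz proof of decoupling does the whole job, with no error terms from the Bohr sets.

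The second is in step (2). Following a suggestion in \cite{BS2}, Raghavan saw that one gains by finding a level $\sigma$ at which the sifted sets satisfy matching upper and lower bounds, and that such a level exists because $F=O(1/\alpha)$. That idea is essential here too. In \cite{R} the level is reached by sifting repeatedly. We read it off beforehand from the ratios of consecutive moments of $F$, and then sift once. The sifting itself is the dependent random choice of \cite{KM}, which goes back to Gowers \cite{Go}.

The third is that we sift out one set $X$, where \cite{R} uses two sets lying in Bohr sets of different widths. Step (3) is the sampling argument of Croot and Sisask \cite{CS}, and one set is enough for it if the sampling error is measured only locally, much as in \cite{BS0}. With one set, $g$ is positive definite, so its normalized Fourier coefficients form a probability distribution. Characters drawn from this distribution define the Bohr set in step (4). This replaces the method of Sanders \cite{Sa}, which uses repeated convolution and Chang's lemma \cite{Ch}. Sampling characters in proportion to Fourier coefficients is familiar from Croot, \L aba and Sisask \cite{CLS}. The closest relative of step (4) that we know is in Hosseini, Kelley and Lovett \cite[proof of Lemma 9]{HKL}, who pass from $L^2$ almost-periods to a subspace without repeated convolution, but with Chang's lemma. We do not need the improved almost-periodicity bounds of that paper or of Fei \cite{Fei}.

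The localization to two scales is a form of Bourgain's argument \cite{Bo}. As in \cite{R}, it is important that no step shrinks the radius by a power of $\alpha$. Here every step shrinks it by the same factor $\eta^3$.

\section{The Integer Case}

Theorem \ref{main} comes from repeated use of the following statement.

\begin{proposition}\label{increment}
Let $A\subseteq G$ be progression-free and $\alpha$-dense along a Bohr set $B$ of rank $d$ and radius $\rho\in(0,1]$. Then one of the following holds.
\begin{enumerate}
\item Small Bohr set: $|B_\eta|\leq26\alpha^{-2}$.
\item Density increment: $A$ is $1.05\alpha$-dense along a Bohr set of rank at most $d+O(\lo{\alpha}^4)$ and radius $\eta^3\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{increment}]
We may suppose that $A$ is nonempty. It remains progression-free as a subset of $G=\mathbb{Z}/(2N+1)\mathbb{Z}$. Put $\alpha=|A|/|G|$ and $L=\lo{\alpha}$. A uniformly random $x$ shows that $A$ is $\alpha$-dense along $G=\Bohr(\emptyset,1)$.

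Apply the proposition repeatedly. The density cannot exceed $1$, so alternative (1) occurs after $O(L)$ steps. At that point we have a Bohr set of rank $O(L^5)$ and radius $\eta^{O(L)}$ with at most $26\alpha^{-2}$ elements. Lemma \ref{size} gives
\[\log|G|=O\bigl(L^6\log(1/\eta)\bigr)=O(L^6\log\log N).\]
Hence $L\geq c(\log N/\log\log N)^{1/6}$. Since $|A|\leq6e^{-L}N$, the theorem follows for large $N$, with a smaller $c$. For bounded $N\geq3$ it follows from $|A|\leq N-1$.
\end{proof}

We now prove one lemma for each of steps (1)--(4). The first two share some notation. Let $A',U,D\subseteq G$ be nonempty sets such that
\begin{equation}\label{setting}
D=-D\qquad\text{and}\qquad A'-2u\subseteq D\quad\text{for every }u\in U.
\end{equation}
Define
\[\beta=\frac{|A'|}{|D|},\qquad F(t)=\beta^{-1}\,\P_{a\in A'}(a+2t\in A'),\qquad M_j=\E_{u,v\in U}F(u-v)^j,\]
with $M_0=1$. Then $0\leq F\leq F(0)=\beta^{-1}$, and in particular every $M_j$ is positive. For $u,v\in U$, the substitution $a=2v+s$ shows that
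\begin{equation}\label{gram}
\P_{s\in D}(2u+s\in A'\text{ and }2v+s\in A')=\beta^2F(u-v).
\end{equation}

\begin{lemma}[Unbalancing]\label{unbalance}
Suppose that $A'$ is contained in a progression-free set $A$, and that $\beta^2|D|\geq20$. Then for every even $p\geq2$,
\[M_p\geq1.95^p\,\P_{u,v\in U}(u+v\in A).\]
\end{lemma}

\begin{proof}
Inner products on $D$ and $D^p$ will be taken with respect to the uniform probability measure. For $u\in U$ and $s\in D$, put
\[f_u(s)=\beta^{-1}\mathbf{1}_{A'}(2u+s),\qquad f_u^*(s)=2-f_u(-s).\]
By \eqref{setting}, both $f_u(s)$ and $f_u(-s)$ have mean $1$ over $s\in D$. So \eqref{gram} gives
\[\langle f_u,f_v\rangle=F(u-v),\qquad\langle f_u^*,f_v^*\rangle=4-2-2+F(u-v)=F(u-v).\]
It follows that the functions $\Psi=\E_{u\in U}\prod_{i=1}^pf_u(s_i)$ and $\Psi^*=\E_{u\in U}\prod_{i=1}^pf_u^*(s_i)$ on $D^p$ both have squared norm $M_p$. By Cauchy--Schwarz,
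\[M_p\geq\langle\Psi,\Psi^*\rangle=\E_{u,v\in U}\langle f_u,f_v^*\rangle^p.\]
Every term on the right is nonnegative, since $p$ is even. Suppose that $u+v\in A$. If $f_u(s)f_v(-s)\neq0$, then $2u+s$, $u+v$, $2v-s$ is a progression in $A$, which forces $s=v-u$. For such a pair $u,v$ we therefore have $\langle f_u,f_v^*\rangle\geq2-1/(\beta^2|D|)\geq1.95$.
\end{proof}

Sifting with $m$ random translates weights each pair $(u,v)$ by $F(u-v)^m$. We choose $m$ so that $F$ has small relative variance under this weighting.

\begin{lemma}[Sifting]\label{sift}
Suppose that $M_p\geq1.9^p$ for some integer $p\geq1$. Then there are a number $\sigma\geq1.9$ and a set $X\subseteq U$ such that
\[|X|\geq\tfrac12\beta^{p+O(\lo{\beta})}|U|\qquad\text{and}\qquad\E_{u,v\in X}|F(u-v)/\sigma-1|\leq\epsilon.\]
\end{lemma}

\begin{proof}
The ratios $\sigma_j=M_{j+1}/M_j$ are at most $\beta^{-1}$, and they are nondecreasing by Cauchy--Schwarz. Since $\sigma_p^p\geq\sigma_0\cdots\sigma_{p-1}=M_p$, we have $\sigma_j\geq1.9$ and $M_j\geq1$ for all $j\geq p$. A sequence in $[1,\beta^{-1}]$ can grow by a factor $1+\epsilon^2/2$ only $O(\lo{\beta})$ times in a row. So there is an $m$ with
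\[p\leq m\leq p+O(\lo{\beta})\qquad\text{and}\qquad\sigma_{m+1}\leq(1+\epsilon^2/2)\sigma_m.\]
Put $\sigma=\sigma_m$ and $\Phi=\epsilon^2-(F/\sigma-1)^2$. Expanding the square gives
\[\E_{u,v\in U}F(u-v)^m\Phi(u-v)=M_m\Bigl(\epsilon^2+1-\frac{\sigma_{m+1}}{\sigma_m}\Bigr)\geq\frac{\epsilon^2}{2}.\]

Choose $s_1,\dots,s_m\in D$ independently and uniformly, and let
\[X=\{u\in U:2u+s_i\in A'\text{ for every }i\}.\]
By \eqref{gram}, given $u,v\in U$ both lie in $X$ with probability $\beta^{2m}F(u-v)^m$. Taking expectations, we find a choice of the $s_i$ for which
\[\sum_{u,v\in X}\Phi(u-v)\geq\frac{\epsilon^2}{2}\beta^{2m}|U|^2.\]
As $\Phi\leq\epsilon^2$, this implies $|X|\geq\frac12\beta^m|U|$. As the sum is positive, it also implies $\E_{u,v\in X}(F(u-v)/\sigma-1)^2\leq\epsilon^2$, and Cauchy--Schwarz finishes the proof.
\end{proof}

The next lemma is a local case of Croot--Sisask almost-periodicity \cite{CS}, proved by their method.

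\begin{lemma}[Almost-periodicity]\label{periods}
Let $f:G\to[0,1]$. Let $X,V\subseteq G$ be nonempty sets with $0\in V=-V$ and $|X+V+V|\leq K|X|$. Then some translate of $V$ contains a set $T$ with $|T|\geq\exp(-O(\log^2(2K)))|V|$ such that
\[\E_{u,v\in X}f(u-v+t)\geq\E_{u,v\in X}f(u-v)-4\epsilon\qquad\text{for every }t\in T.\]
\end{lemma}

\begin{proof}
Put $Y=X+V+V$, and choose an integer $k=O(\log(2K))$ with $2\exp(-2\epsilon^2k)\leq\epsilon/(2K)$. For $\mathbf{x}\in G^k$, write $\mathbf{x}+t=(x_1+t,\dots,x_k+t)$, and define
\[h(y)=\E_{v\in X}f(y-v),\qquad h_{\mathbf{x}}(y)=\frac1k\sum_{i=1}^kf(y-x_i).\]
Call $\mathbf{x}$ \emph{good} if $\mathbf{x}\in X^k$ and there are at most $\epsilon|X|$ points $y\in Y$ with $|h_{\mathbf{x}}(y)-h(y)|>\epsilon$. For uniform $\mathbf{x}\in X^k$, Hoeffding's inequality bounds the expected number of such points by $\epsilon|X|/2$. By Markov's inequality, at least $|X|^k/2$ tuples are good.

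If $\mathbf{x}$ is good and $w\in V$, then $\mathbf{x}-w\in Y^k$. By the pigeonhole principle there is therefore a $\mathbf{z}\in Y^k$ for which
\[T_0=\{w\in V:\mathbf{z}+w\text{ is good}\}\]
has at least $\frac12K^{-k}|V|$ elements. Fix $w_0\in T_0$, and put $T=T_0-w_0$ and $\mathbf{x}=\mathbf{z}+w_0$.

Let $t\in T$. Both $\mathbf{x}$ and $\mathbf{x}+t$ are good, both $X$ and $X+t$ lie in $Y$, and $h_{\mathbf{x}+t}(u+t)=h_{\mathbf{x}}(u)$. Hence $|h(u+t)-h(u)|\leq2\epsilon$ for all but at most $2\epsilon|X|$ elements $u\in X$. For the remaining $u$ the difference is at most $1$. Now average over $u\in X$.
\end{proof}

For a positive definite function, a large set of almost-periods leads directly to a Bohr set.

\begin{lemma}[Random characters]\label{characters}
Let $g:G\to\mathbb{R}$ be positive definite with $g(0)=1$. Let $T,B\subseteq G$ be nonempty sets such that $g\geq0.999$ on $T$ and $|T+B|\leq K|T|$. Then there is a set $\Gamma$ of $O(\log(2K))$ characters such that $g\geq2/3$ on $B\cap\Bohr(\Gamma,1/4)$.
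\end{lemma}

\begin{proof}
The coefficients of $g$ sum to $1$, so there is a random character $\gamma$ with $g(t)=\E\gamma(t)$ for all $t$. Put
\[\Delta(t)=\bigl(\E|1-\gamma(t)|^2\bigr)^{1/2}=\sqrt{2-2g(t)},\qquad Z=T+\{t\in B:g(t)<2/3\}.\]
For $x\in T$ we have $\Delta(x)^2\leq0.002$, so Markov's inequality gives
\[\P\bigl(|1-\gamma(x)|\leq1/4\bigr)\geq1-16\cdot0.002>0.96.\]
By Minkowski's inequality, $\Delta(x+t)\geq\Delta(t)-\Delta(x)$. Thus every $z\in Z$ has $\Delta(z)^2\geq(\sqrt{2/3}-\sqrt{0.002})^2>1/2$. Since also $\Delta(z)^2\leq\frac14+4\,\P(|1-\gamma(z)|>1/2)$, we obtain
\[\P\bigl(|1-\gamma(z)|\leq1/2\bigr)\leq15/16<0.94.\]

Choose an integer $r=O(\log(2K))$ with $0.96^r>0.94^rK$, and let $\Gamma$ consist of $r$ independent copies of $\gamma$. The set $W=T\cap\Bohr(\Gamma,1/4)$ has expected size at least $0.96^r|T|$. The set $W'=Z\cap\Bohr(\Gamma,1/2)$ has expected size at most $0.94^rK|T|$. We can therefore fix $\Gamma$ so that $|W|>|W'|$. If some $t\in B\cap\Bohr(\Gamma,1/4)$ had $g(t)<2/3$, then $W+t$ would be contained in $W'$, which is impossible.
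\end{proof}

It remains to localize $A$ and apply the four lemmas in order.

\begin{proof}[Proof of Proposition \ref{increment}]
Write $L=\lo{\alpha}$ and $B^i=B_{\eta^i}$. Lemma \ref{regular} provides symmetric sets $U_1,U_2,U_3$ with
\begin{equation}\label{scales}
0\in U_i\subseteq B^{i-1}\qquad\text{and}\qquad|U_i+B^i+B^i|\leq1.01|U_i|.
\end{equation}

\emph{Localization.} Suppose first that $|A\cap(y+U_i)|\geq1.1\alpha|U_i|$ for some $y\in G$ and $i\in\{1,2\}$. Let $x$ be uniform on $y+U_i+B^i$. For each $t\in B^3$, the point $x+t$ is uniform on a set that contains $y+U_i$ and has at most $1.01|U_i|$ elements. So $A$ is $(1.1\alpha/1.01)$-dense along $B^3$, and alternative (2) holds.

We may now assume that there are no such $y$ and $i$. Then the functions
\[\phi_1(x)=\P_{u\in U_1}(x+u\in A),\qquad\phi_2(x)=\P_{u,v\in U_2}(x+u+v\in A)\]
are everywhere at most $1.1\alpha$. Both $U_1$ and $U_2+U_2$ lie in $B$, so the random element witnessing that $A$ is $\alpha$-dense along $B$ gives $\phi_1+\phi_2$ an expected value of at least $2\alpha$. Hence there is a point at which $\phi_1$ and $\phi_2$ are both at least $0.9\alpha$. After translating $A$, we may take this point to be $0$. Put
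\[A'=A\cap U_1,\qquad U=U_2,\qquad D=U_1+B^1+B^1.\]
These sets satisfy \eqref{setting}, and we use the notation $\beta,F,M_j$ introduced there. By \eqref{scales}, $\beta\geq0.9\alpha/1.01\geq0.89\alpha$. If $\beta^2|D|<20$, then $|B_\eta|\leq|D|\leq26\alpha^{-2}$, which is alternative (1). So assume that $\beta^2|D|\geq20$.

\emph{Steps (1) and (2).} Lemma \ref{unbalance} gives $M_p\geq0.9\alpha\cdot1.95^p$ for every even $p\geq2$. Hence $M_p\geq1.9^p$ for some $p=O(L)$. Lemma \ref{sift} then provides $\sigma\geq1.9$ and $X\subseteq U_2$ with $|X|\geq\exp(-O(L^2))|U_2|$. Define
\[g(t)=\E_{u,v\in X}F(u-v+t),\qquad f=\min(F/\sigma,1).\]
The conclusion of Lemma \ref{sift} implies that
\[|g(0)-\sigma|\leq\epsilon\sigma\qquad\text{and}\qquad\E_{u,v\in X}f(u-v)\geq1-\epsilon.\]

\emph{Step (3).} By \eqref{scales}, $|X+U_3+U_3|\leq1.01|U_2|\leq\exp(O(L^2))|X|$. Apply Lemma \ref{periods} to $f$ with $V=U_3$. It yields a set $T$ in a translate of $U_3$ such that
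\[|T+B^3|\leq1.01|U_3|\leq\exp(O(L^4))|T|.\]
Since $F\geq\sigma f$, every $t\in T$ satisfies $g(t)\geq(1-5\epsilon)\sigma\geq0.999g(0)$.

\emph{Step (4).} By the orthogonality of characters,
\[g(t)=\frac{|D|}{|G|}\sum_{\gamma}\bigl|\E_{a\in A'}\gamma(a)\bigr|^2\,\bigl|\E_{u\in X}\gamma(2u)\bigr|^2\,\gamma(2t),\]
so $g$ is positive definite. Apply Lemma \ref{characters} to $g/g(0)$, $T$ and $B^3$, obtaining a set $\Gamma$ of $O(L^4)$ characters. Write $B=\Bohr(\Lambda,\rho)$ and put $B'=\Bohr(\Lambda\cup\Gamma,\eta^3\rho)$. Then $B'\subseteq B^3\cap\Bohr(\Gamma,1/4)$, so $g\geq\frac23g(0)$ on $B'$.

\emph{Step (5).} Let $x=a+2u-2v$, where $a\in A'$ and $u,v\in X$ are independent and uniform. For every $t\in B'$,
\[\P(x+2t\in A)\geq\P(x+2t\in A')=\beta g(t)\geq0.89\alpha\cdot\tfrac23\cdot1.9(1-\epsilon)>1.05\alpha.\]
Thus $A$ is $1.05\alpha$-dense along $\{2t:t\in B'\}$. This is the Bohr set of radius $\eta^3\rho$ defined by the characters $y\mapsto\gamma(y/2)$ with $\gamma\in\Lambda\cup\Gamma$, so alternative (2) holds.
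\end{proof}

\section{The Finite Field Case}

Proposition \ref{increment} holds in every abelian group of odd order, so no separate argument is needed.

\begin{proof}[Proof of Theorem \ref{ff}]
Let $A$ have density $\alpha>0$ in $G=\mathbb{F}_q^n$. Iterating as before gives a Bohr set of rank $d=O(\lo{\alpha}^5)$ with at most $26\alpha^{-2}$ elements. It contains the common kernel of its characters, which has at least $q^{n-d}$ elements. Hence $n=O(\lo{\alpha}^5)$. Averaging over the translates of one nontrivial progression shows that $\alpha\leq2/3$, so $\lo{\alpha}=O(\log(1/\alpha))$, and the theorem follows.
\end{proof}

\appendix
\section{Bohr Sets}\label{app}

Both facts below are standard consequences of the pigeonhole principle. The second is a crude substitute for Bourgain's regular Bohr sets \cite{Bo}.

\begin{lemma}\label{size}
A Bohr set $B$ of rank $d$ and radius $\rho\in(0,1]$ has at least $(\rho/8)^d|G|$ elements.
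\end{lemma}

\begin{proof}
Split the unit circle into $\lceil2\pi/\rho\rceil\leq8/\rho$ arcs of length at most $\rho$. Classify each $x\in G$ by the arcs containing its images under the $d$ characters. Some class has at least $(\rho/8)^d|G|$ elements, and the difference of any two of them lies in $B$.
\end{proof}

\begin{lemma}\label{regular}
For every Bohr set $B$ there is a symmetric set $U$ with $0\in U\subseteq B$ and $|U+B_\eta+B_\eta|\leq1.01|U|$.
\end{lemma}

\begin{proof}
The integer $J=1/(2\eta)$ satisfies $1.01^J\geq|G|$. The sets $B_{j/J}$, for $0\leq j\leq J$, have sizes between $1$ and $|G|$. Hence $|B_{(j+1)/J}|\leq1.01|B_{j/J}|$ for some $j<J$, and we take $U=B_{j/J}$.
\end{proof}

\end{document}
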